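\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Real}{\mathop{\rm Re}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{The complete family of generalized DGLAP evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all linear transformations of a parton density that preserve the DGLAP form of its evolution. Besides a Mellin convolution, they contain an arbitrary holomorphic map of the moment variable between half-planes. The cut moments known so far correspond to a shift of this variable. One of the new moments turns leading-order evolution into a fractional integral. Another gives a generalized Bjorken sum rule whose truncation error has the best possible exponent when the Regge singularities are real.
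\end{abstract}

\section{Introduction}
Collinear factorization expresses hard cross sections through parton distribution functions (PDF) and fragmentation functions (FF), whose scale dependence follows from the DGLAP equations \cite{dglap}. Sum rules involve these functions on the whole interval $0<x<1$, while measurements stop at some $x_0>0$. Truncated moments were introduced to deal with this mismatch \cite{fm}. Kotlorz and Kotlorz found that $\int_z^1x^{n-1}f\,dx$, as a function of $z$, obeys a DGLAP equation with kernel $y^nP(y)$ \cite{kk}. The same was later shown for repeated and fractional integrals and derivatives \cite{km}, and for convolutions with an arbitrary weight \cite{smt,kmtk}. These generalized cut Mellin moments (CMM) were used to estimate the Bjorken sum rule (BSR) \cite{bj} from a restricted range of $x$ \cite{smt,kmtk}. Each of them is a multiplication by a power of $x$ followed by a Mellin convolution. The recent classification of scheme changes \cite{rainaldi} also takes the convolution form as its definition.

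Here we make no assumption on the form of the transformation and obtain a necessary and sufficient condition. The resulting family is larger than the known one by an arbitrary function. We determine which of its members are cut moments and which kernels they produce, and we treat coupling-dependent transformations and the singlet system. The new freedom is then applied to the BSR.

Several ingredients have antecedents. Bounded operators that intertwine a univalent multiplier of the Hardy space with another multiplier are weighted composition operators \cite{deddens,bs}. Lemma~\ref{core} adapts this idea to unbounded multipliers and drops continuity. Changes of the Mellin variable have been used to evaluate the contour integrals that solve DGLAP \cite{kondrashuk}, and a formal link between DGLAP and fractional calculus was noted in \cite{ccg}. Conformal mapping is a classical way to accelerate power series \cite{cd}, where it is known to be optimal \cite{costin}. Section~\ref{sec:bsr} gives a counterpart for cut moments.

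\section{Classification of generalized moments}
We write $\hat f(N)=\int_0^1x^{N-1}f(x)\,dx$, $a=\alpha_s/4\pi$ and $\beta(a)=da/d\ln\mu^2=-\beta_0a^2-\dots$. The non-singlet equation is
\begin{equation}\label{dglap}
\frac{d\hat f(N)}{d\ln\mu^2}=\gamma(N,a)\hat f(N),\qquad \gamma=\hat P=\sum_{j\ge0}a^{j+1}\gamma_j .
\end{equation}
In the $\overline{\rm MS}$ scheme the $\gamma_j$ are holomorphic for $\Real N>0$ and are $O(\ln N)$ at large $|N|$. At leading order (LO),
\begin{equation}\label{g0}
\gamma_0=B-A\ln\chi(N),\qquad \chi(N)=\exp\frac{\psi(N)+\psi(N+2)}{2}=N+O(1),
\end{equation}
with $A=4C_F$ and $B=C_F(3-4\gamma_E)$.

Our main result is that the transformations $f\to F$ which preserve the form of (\ref{dglap}), and their kernels $\tilde\gamma=\hat{\cal P}$, are exactly
\begin{equation}\label{main}
\hat F(N)=\hat\omega(N)\,\hat f\big(\varphi(N)\big),\qquad
\tilde\gamma(N,a)=\gamma\big(\varphi(N),a\big),
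\end{equation}
where $\varphi$ maps one right half-plane holomorphically into another. Table~\ref{tab} lists examples. Its first row contains all the CMM of \cite{kk,km,smt,kmtk}.

\begin{table}[h]
\caption{\label{tab}Generalized CMM and their maps $\varphi$. The moments of the evolution kernel are $\gamma(\varphi(N),a)$ at every order.}
\begin{center}
\begin{tabular}{ll|l}
\br
 & Generalized CMM $F(z)$ & $\varphi(N)$\\
\mr
1. & $(\omega*x^nf)(z)$ & $N+n$\\[4pt]
2. & $f(z^{1/c})$ & $cN$\\[4pt]
3. & $z^b\int_z^1dx\,x^{n-1}J_0\big(\kappa\sqrt{\ln^2z-\ln^2x}\,\big)f(x)$ & $n+\sqrt{(N+b)^2+\kappa^2}$\\[4pt]
4. & $-\frac{1}{2\pi iA}\int dM\,\gamma_0'(M)\,z^{-\chi(M)}\hat f(M)$ & $\chi^{-1}(N)$\\
\br
\end{tabular}
\end{center}
\end{table}

\subsection{Non-singlet evolution}
Let $H_\sigma=\{\Real N>\sigma\}$. We identify densities with their moments and use two spaces.
\begin{itemize}
\item $\cA_\rho$ consists of the functions that are holomorphic in $H_\rho$ and polynomially bounded in each $H_{\rho+\epsilon}$. They are the moments of distributions on $0<x\le1$ with power-like growth at $x\to0$. Splitting functions belong to this class.
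\item $\cS_\sigma$, $\sigma>0$, consists of the functions that are holomorphic in some $H_{\sigma-\delta}$, $\delta>0$, and fall there faster than any power. They are the moments of smooth densities that vanish to all orders at $x=1$ and are less singular than $x^{-\sigma}$. An example without zeros is $h(N)=e^{-\sqrt N}$.
\end{itemize}
A {\it DGLAP map} is a nonzero linear map $T:\cS_\sigma\to\cA_\rho$, independent of $a$, such that
\begin{equation}\label{int}
T(\gamma_j\hat f)=\tilde\gamma_j\,T\hat f\qquad\mbox{for all $\hat f\in\cS_\sigma$ and all $j$},
\end{equation}
with some $\tilde\gamma_j\in\cA_\rho$. The input at a given scale is arbitrary. So whenever $T$ commutes with $d/d\ln\mu^2$, condition (\ref{int}) says that $F=Tf$ obeys (\ref{dglap}) with kernel $\tilde\gamma$, order by order. We do not assume that $T$ is continuous.

We use three standard facts \cite{books}. Let $\xi(f)\in(0,1]$ be the upper end of the support of $f\ne0$.
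\begin{itemize}
\item[(F1)] If $\hat f\in\cA_\rho$, then $|\hat f(N)|\le C(1+|N|)^k\,\xi(f)^{\Real N}$ in $H_{\rho+1}$ for some $C,k$, and $\ln\xi(f)=\limsup_{N\to+\infty}N^{-1}\ln|\hat f(N)|$.
\item[(F2)] (Titchmarsh) $\xi(f_1*f_2)=\xi(f_1)\,\xi(f_2)$.
\item[(F3)] (Herglotz, Julia, Wolff) If $\varphi$ is holomorphic in $H_\rho$ and $\Real\varphi\ge\sigma$, then $|\varphi|\le C_\epsilon(1+|N|^2)$ in $H_{\rho+\epsilon}$. Moreover, $\varphi(N)/N$ tends to a limit $c\in[0,\infty)$, uniformly in each sector $|\arg N|\le\theta<\pi/2$.
\end{itemize}

\begin{theorem}\label{th1}
Let $\sigma>0$. The DGLAP maps $\cS_\sigma\to\cA_\rho$ are exactly the maps (\ref{main}) with $0\ne\hat\omega\in\cA_\rho$ and with $\varphi$ holomorphic in $H_\rho$, $\Real\varphi\ge\sigma$. The pair $(\omega,\varphi)$ is unique, and $\tilde\gamma_j=\gamma_j\circ\varphi$ for every $j$.
\end{theorem}

The proof rests on two lemmas.

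\begin{lemma}\label{univ}
(a) $\gamma_0$ is injective in $H_0$.

(b) Let $t(N)=-A_t\ln N+B_t+O(1/N)$, $A_t>0$, be holomorphic in a right half-plane, and put $\chi_t=\exp[(B_t-t)/A_t]$. Then $t$ is injective in some right half-plane. Also, $\chi_t$ has a holomorphic inverse on some right half-plane, and $\chi_t^{-1}(w)=w+O(1)$.
\end{lemma}

\pf (a) The series for $\psi$ gives
\[
\gamma_0(N)-\gamma_0(M)=-2C_F(N-M)\sum_{k\ge0}\frac{r_k}{(N+k)(M+k)},
\]
with $r_0=r_1=1$ and $r_k=2$ for $k\ge2$. Taking $M=\bar N$ shows that ${\rm Im}\,\gamma_0(N)$ and ${\rm Im}\,N$ have opposite signs. So $\gamma_0(N)=\gamma_0(M)$ requires that $N$ and $M$ are both real or lie in the same open quadrant. In the first case all terms of the sum are positive. In the second their imaginary parts have one sign. The sum is therefore nonzero, and $N=M$.

(b) We have $|\chi_t(N)-N|\le K$ in some $H_s$, with $K>0$. Let $w\in H_{s+2K}$. Every solution of $\chi_t(N)=w$ in $H_s$ lies in $|N-w|\le K$, and Rouch\'e's theorem on the circle $|N-w|=2K$ shows that there is exactly one, which is simple. This defines $\chi_t^{-1}$. Since $\chi_t$ maps $H_{s+3K}$ into $H_{s+2K}$, it is injective on $H_{s+3K}$, and so is $t$. \qed

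\begin{lemma}\label{core}
Let $t$ be holomorphic, injective and polynomially bounded in some $H_{\sigma-\delta}$, with $|t|\to\infty$ at infinity. Let $T:\cS_\sigma\to\cA_\rho$ be linear and nonzero, and let $T(t\hat f)=\tilde t\,T\hat f$ with $\tilde t$ holomorphic in $H_\rho$. Then $T\hat f=\hat\omega\cdot(\hat f\circ\varphi)$ for a unique pair $(\omega,\varphi)$ as in Theorem~\ref{th1}, and $t\circ\varphi=\tilde t$.
\end{lemma}

\pf Fix $N\in H_\rho$ and put $\eta=\tilde t(N)$. The functional $\ell(\hat f)=(T\hat f)(N)$ vanishes on $(t-\eta)\cS_\sigma$. The function $t-\eta$ has at most one zero, which is simple. If it has none with real part at least $\sigma$, then $1/(t-\eta)$ is bounded in a slightly larger half-plane. In that case $(t-\eta)\cS_\sigma=\cS_\sigma$ and $\ell=0$. Otherwise call the zero $M_0$. The function $\hat f-\hat f(M_0)h/h(M_0)$ vanishes at $M_0$, so it lies in $(t-\eta)\cS_\sigma$. Hence
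\begin{equation}\label{eval}
\ell(\hat f)=\ell(h)\,\hat f(M_0)/h(M_0).
\end{equation}

Since $T\neq0$, it follows that $E=Th$ does not vanish identically. Put $h_1(M)=Mh(M)$. Where $E(N)\ne0$, equation (\ref{eval}) gives $M_0=(Th_1)(N)/E(N)\equiv\varphi(N)$. This meromorphic function has real part at least $\sigma$, so it has no poles. Set $\hat\omega=E/(h\circ\varphi)$. The identities $T\hat f=\hat\omega\cdot(\hat f\circ\varphi)$ and $t\circ\varphi=\tilde t$ hold away from the zeros of $E$, and everywhere by continuity. The formulas for $\varphi$ and $\hat\omega$ also prove uniqueness.

Suppose that $\hat\omega$ is not polynomially bounded in some $H_{\rho+\epsilon}$. Using (F3), choose $N_j\to\infty$ there with $|\hat\omega(N_j)|\ge|N_j|^{4j}$ and $1+|\varphi(N_j)|\le|N_j|^3$. Put $R_k=2^k\max_{j\le k}|N_j|^3$ and
\[
\hat f(M)=\prod_{k\ge1}(1+M/R_k)^{-1}\in\cS_\sigma .
\]
At $M=\varphi(N_j)$ we have $|1+M/R_k|\le|N_j|^3$ for $k<j$, and $|1+M/R_k|\le1+2^{-k}$ for $k\ge j$. Thus $|(T\hat f)(N_j)|\ge|N_j|^j/e$, which contradicts $T\hat f\in\cA_\rho$. \qed

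\noindent{\it Proof of Theorem~\ref{th1}.} For necessity, apply Lemma~\ref{core} with $t=\gamma_0$, as Lemma~\ref{univ}(a) allows. Substituting the result in (\ref{int}) gives $\tilde\gamma_j=\gamma_j\circ\varphi$. Conversely, (F3) shows that $\hat\omega\cdot(\hat f\circ\varphi)$ and $\gamma_j\circ\varphi$ belong to $\cA_\rho$, and (\ref{int}) then holds identically. \qed

The small space $\cS_\sigma$ only makes the necessity statement stronger. Formula (\ref{main}) defines $F$ for every $\hat f\in\cA_{\sigma-\delta}$, and its evolution follows by evaluating (\ref{dglap}) at $\varphi(N)$. For a structure function, the coefficient function $\hat C$ is replaced by $\hat C\circ\varphi$. In $x$ space,
\begin{equation}\label{weight}
F(z)=\int_0^1K(z,x)f(x)\,\frac{dx}{x},\qquad \int_0^1dz\,z^{N-1}K(z,x)=\hat\omega(N)\,x^{\varphi(N)} .
\end{equation}

Two consequences concern the earlier CMM. First, ${\cal P}=y^nP$ forces $\varphi=N+n$ by Lemma~\ref{univ}(a). The convolutions of \cite{smt} therefore exhaust the transformations with these kernels. Second, for $F=\int_z^1wf\,dx$ the last expression in (\ref{weight}) must equal $x^{N+1}w(x)/N$, so $w$ must be a power. This proves the restriction stated in the appendix of \cite{km}.

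Row 3 of Table~\ref{tab} is an explicit new family. For real $\kappa$ and $\Real s>0$ one has \cite{erdelyi}
\[
\int_u^\infty e^{-sv}J_0\big(\kappa\sqrt{v^2-u^2}\big)\,dv=\frac{e^{-u\sqrt{s^2+\kappa^2}}}{\sqrt{s^2+\kappa^2}} .
\]
With $u=-\ln x$ and $v=-\ln z$, this gives
\begin{equation}\label{bessel}
\hat F(N)=\frac{\hat f(n+S)}{S},\qquad S=\sqrt{(N+b)^2+\kappa^2}.
\end{equation}
Since $\Real S\ge\Real(N+b)$, Theorem~\ref{th1} applies for large enough $\rho$. The ordinary truncated moment is the case $b=\kappa=0$. For $\kappa\ne0$ the map $\varphi$ is not a shift, yet the evolution closes at all orders.

\subsection{Cut moments}
We call a DGLAP map a {\it cut moment} if for every $z_0>0$ there is an $x_0>0$ such that $f$ on $(x_0,1]$ determines $F$ on $(z_0,1]$.

\begin{theorem}\label{th2}
The map (\ref{main}) is a cut moment if and only if $c=\lim_{N\to+\infty}\varphi(N)/N$ is positive. In that case
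\begin{equation}\label{cut}
\xi(F)=\xi(\omega)\,\xi(f)^c\qquad\mbox{for every }f\ne0 .
\end{equation}
Hence $f$ on $(x_0,1]$ and $F$ on $(\xi(\omega)x_0^c,1]$ determine each other.
\end{theorem}

\pf By (F2) it is enough to take $\hat\omega=1$. Let $c>0$. Inserting $\varphi(N)=cN+o(N)$ in the bound (F1) for $\hat f$ gives $\xi(F)\le\xi(f)^c$. By (F3) and Rouch\'e's theorem, every large real $M$ equals $\varphi(N)$ for some $N=M/c+o(M)$. Then $\hat f(M)=\hat F(N)$, and the bound (F1) for $\hat F$ gives $\xi(f)\le\xi(F)^{1/c}$. This proves (\ref{cut}). The last assertion follows by applying (\ref{cut}) to the difference of two inputs.

Let $c=0$ and take $\hat f(M)=x_0^Mh(M)$, so that $\xi(f)=x_0$. Then $\ln|\hat F(N)|=o(N)$ as $N\to+\infty$. Thus $\xi(F)=1$ however small $x_0$ is, and the map is not a cut moment. \qed

\subsection{Attainable kernels and fractional integration}
The coefficient $A$ of $1/(1-y)_+$ in the kernel is the cusp anomalous dimension. It is the only feature of the LO kernel that cut moments cannot change.

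\begin{theorem}\label{th3}
Let $\tilde\gamma_0=-\tilde A\ln N+\tilde B+O(1/N)$ be holomorphic in a right half-plane, with $\tilde A>0$ and $\tilde B$ real. A DGLAP map with this LO kernel exists, for some $\rho$, if and only if $\tilde A\le A$. It is a cut moment if and only if $\tilde A=A$, and then $c=e^{(B-\tilde B)/A}$.
\end{theorem}

\pf By (\ref{g0}), the equation $\gamma_0\circ\varphi=\tilde\gamma_0$ implies
\[
\chi(\varphi(N))=w(N)\equiv e^{(B-\tilde\gamma_0(N))/A}=e^{(B-\tilde B)/A}N^{\tilde A/A}\big(1+O(1/N)\big).
\]
Hence $\varphi=w+O(1)$. The limit $c$ in (F3) is finite, so $\tilde A\le A$. It is positive exactly when $\tilde A=A$, and it then has the stated value.

Conversely, let $\tilde A\le A$. Then $\Real w\to\infty$ uniformly as $\Real N\to\infty$. By Lemma~\ref{univ}(b), $\varphi=\chi^{-1}\circ w$ is defined in some $H_\rho$ and has $\Real\varphi\ge\sigma$. The difference $\gamma_0\circ\varphi-\tilde\gamma_0$ is continuous, takes values in $2\pi iA\mathbb Z$ and tends to zero as $N\to+\infty$. It therefore vanishes. \qed

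For example, the LO transversity kernel $C_F[3-4S_1(N)]$ has the same $A$ and $B$. So a cut moment of a helicity non-singlet density, with the same cut point, obeys the LO transversity equation.

The simplest choice is $\tilde\gamma_0=B-A\ln N$, for which $\varphi=\chi^{-1}$. Take $\hat\omega=1/N$ and substitute $N=\chi(M)$ in the inverse Mellin transform. This gives row 4 of Table~\ref{tab}, where the contour is a vertical line far enough to the right. At LO the moments $\hat F(N)$ evolve by the factor $e^{B\tau}N^{-A\tau}$, with $\tau=\beta_0^{-1}\ln[a(\mu_0)/a(\mu)]$. For $\mu>\mu_0$ we obtain
\begin{equation}\label{frac}
F(z,\mu)=\frac{e^{B\tau}}{\Gamma(\nu)}\int_z^1\ln^{\nu-1}\!\Big(\frac xz\Big)\,F(x,\mu_0)\,\frac{dx}{x},\qquad \nu=4C_F\tau .
\end{equation}
The fractional integrals used in \cite{km} to construct CMM are thus the exact LO evolution operator of this particular CMM. By Theorem~\ref{th2}, $F$ and $f$ carry the same information on every interval $(x_0,1]$.

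\subsection{Dependence on the coupling}
Coefficient functions and scheme changes are power series in $a$. We therefore consider formal series $T=\sum_{m\ge0}a^mT_m$ of linear maps $T_m:\cS_\sigma\to\cA_\rho$. The condition that $Tf$ evolves with kernel $\tilde\gamma$ becomes
\begin{equation}\label{inta}
\beta(a)\,\partial_aT+T\gamma=\tilde\gamma\,T .
\end{equation}
Introduce the usual factor that relates full and LO evolution,
\[
R(N,a)=\exp\int_0^ada'\left[\frac{\gamma(N,a')}{\beta(a')}+\frac{\gamma_0(N)}{\beta_0a'}\right],
\]
and define $\tilde R$ in the same way from $\tilde\gamma$.

\begin{theorem}\label{th4}
The solutions of (\ref{inta}) are exactly
\[
\hat F(N)=\tilde R(N,a)\sum_{m\ge0}a^m\,\hat\omega_m(N)\,\frac{\hat f(\varphi_m(N))}{R(\varphi_m(N),a)},
\qquad \gamma_0\circ\varphi_m=\tilde\gamma_0+m\beta_0 ,
\]
where each term is either absent or given by a pair $(\omega_m,\varphi_m)$ as in Theorem~\ref{th1}.
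\end{theorem}

\pf Write $T=\tilde R\,UR^{-1}$ with $U=\sum a^mU_m$. Then (\ref{inta}) is equivalent to $\beta_0a\,\partial_aU+\tilde\gamma_0U=U\gamma_0$, that is, to $U_m\gamma_0=(\tilde\gamma_0+m\beta_0)U_m$ for all $m$. Apply Lemma~\ref{core} to each nonzero $U_m$. \qed

For $\tilde\gamma=\gamma$, the terms with $m\ge1$ are not convolutions, although they leave the splitting function unchanged at all orders. They belong to a one-parameter symmetry. For real $s$, Theorem~\ref{th3} provides $\varphi_s$ with $\gamma_0\circ\varphi_s=\gamma_0+s$. Every solution of (\ref{dglap}) is $R\,a^{-\gamma_0/\beta_0}$ times a function of $N$ alone. Hence
\begin{equation}\label{sym}
\hat f(N)\ \longrightarrow\ a^{s/\beta_0}\,\frac{R(N,a)}{R(\varphi_s(N),a)}\,\hat f(\varphi_s(N))
\end{equation}
maps solutions to solutions of the same equation. This is exact at any fixed order of $\gamma$ and $\beta$, for $a$ below the first positive zero of $\beta$, since $R^{\pm1}$ are then polynomially bounded. The symmetry moves the cut point from $x_0$ to $x_0^c$, with $c=e^{-s/A}$. In the form (\ref{frac}) it is the familiar scaling of the integration operator under dilations \cite{blp}.

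\subsection{Singlet evolution}
Now $f$ is the pair formed by the unpolarized quark singlet and the gluon, and $\gamma_j$, $\tilde\gamma_j$ in (\ref{int}) are $2\times2$ matrices. At LO one may diagonalize $\gamma_0$ in a distant half-plane and give each eigencomponent its own $\varphi$. The two-loop kernel removes this freedom.

We need the following known behaviour as $|N|\to\infty$ in a right half-plane, with $L=\ln N$ and $n_f>0$ \cite{fp,vogt}. The diagonal entries of $\gamma_0$ are $-4C_FL$ and $-4C_AL$, up to constants and $O(1/N)$. Its off-diagonal entries are $O(1/N)$. The diagonal entries of $\gamma_1$ are $O(L)$, and
\begin{equation}\label{nlo}
\gamma_1^{qg}\sim-4n_f(C_A-C_F)\frac{L^2}{N},\qquad \gamma_1^{gq}\sim4C_F(C_A-C_F)\frac{L^2}{N}.
\end{equation}

\begin{theorem}\label{th5}
Let the kernel include at least two loops, and let $\sigma$ be large enough. Every DGLAP map $\cS_\sigma^2\to\cA_\rho^2$ has the form
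\[
\hat F(N)=\Omega(N)\,\hat f(\varphi(N)),\qquad \tilde\gamma_j=\Omega\,(\gamma_j\circ\varphi)\,\Omega^{-1},
\]
with a single $\varphi$ as in Theorem~\ref{th1} and a matrix $\Omega$ over $\cA_\rho$ with $\det\Omega\not\equiv0$. Conversely, every such pair gives a DGLAP map, provided the entries of these $\tilde\gamma_j$ lie in $\cA_\rho$.
\end{theorem}

\pf Let $Y=[\gamma_0,\gamma_1]$. Its diagonal entries are $O(L^2/N^2)$, while
\[
Y^{qg}\sim4(C_A-C_F)L\,\gamma_1^{qg},\qquad Y^{gq}\sim-4(C_A-C_F)L\,\gamma_1^{gq}.
\]
Thus $\det Y\sim-256\,n_fC_F(C_A-C_F)^4L^6/N^2$. Choose $\sigma$ so large that, in $H_{\sigma-1}$, the inverse $Y^{-1}$ is holomorphic and polynomially bounded and $t={\rm tr}\,\gamma_0$ is injective. The latter is possible by Lemma~\ref{univ}(b).

Since ${\rm tr}\,Y={\rm tr}(\gamma_0Y)=0$, the polarized Cayley--Hamilton identity gives $\gamma_0Y+Y\gamma_0=tY$. The same identity holds for $\tilde\gamma_0$, $\tilde Y=[\tilde\gamma_0,\tilde\gamma_1]$ and $\tilde t={\rm tr}\,\tilde\gamma_0$. By (\ref{int}),
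\[
T(tY\hat f)=(\tilde\gamma_0\tilde Y+\tilde Y\tilde\gamma_0)\,T\hat f=\tilde t\,\tilde Y\,T\hat f=\tilde t\;T(Y\hat f).
\]
The vector $Y\hat f$ ranges over all of $\cS_\sigma^2$, so Lemma~\ref{core} applies to each nonzero matrix element of $T$. These elements share one $\varphi$, because $t\circ\varphi=\tilde t$ and $t$ is injective. This gives the form of $\hat F$, and (\ref{int}) becomes $\Omega\,(\gamma_j\circ\varphi)=\tilde\gamma_j\,\Omega$.

If $\Omega(N)$ had rank one, its kernel would be a common eigenvector of $\gamma_0$ and $\gamma_1$ at $\varphi(N)$. This vector would be annihilated by $Y$, which is invertible. So $\Omega(N)$ is invertible wherever it is nonzero. The converse follows by substitution. \qed

In particular, beyond LO no scale-independent linear transformation of this class gives a single nonzero function that evolves on its own. Such a function $F$ would define a map $f\to(F,0)$ with $\det\Omega\equiv0$. The condition on $\sigma$ means that $T$ must accept inputs that rise steeply at small $x$. Some such condition is needed, since the total momentum is conserved and thus evolves on its own.

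\section{Applications}
We use the freedom in $\varphi$ to control the small-$x$ truncation error of the BSR, and then turn to FFs.

\subsection{Bjorken sum rule with optimal convergence}\label{sec:bsr}
Let $g=g_1^{NS}$ at fixed $Q^2$, and let $\Gamma_1=\hat g(1)$ be its first moment. Any CMM with $\varphi(1)=\hat\omega(1)=1$ has the same first moment and gives a generalized BSR. The question is how fast its cut integral approaches $\Gamma_1$.

Fix real numbers $\lambda<\alpha<1$ and consider the slit half-plane $\Lambda=H_\lambda\setminus(\lambda,\alpha]$. We say that an integrable $g$ is of {\it Regge type} if $\hat g$ continues holomorphically to $\Lambda$ and, for every $\delta>0$,
\begin{equation}\label{regge}
|\hat g(M)|\le\frac{C_\delta}{1+|M|}\qquad\mbox{whenever $M\in\Lambda$ is at distance at least $\delta$ from }\partial\Lambda .
\end{equation}
The singularities to the right of $\lambda$ must thus be real and at most $\alpha$. Their number, positions and nature are unknown. The class contains the usual inputs $x^{-r}(1-x)^b$ with $r\le\alpha$ and $b\ge0$, and their linear combinations. For $\alpha\ge0$ it is preserved by forward LO evolution, whose singularities lie at $M=0,-1,\dots$.

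On this class no fixed convolution weight improves the exponent $1-\alpha$ of the plain truncated integral. Suppose that a normalized $\omega$ gave an error $\varepsilon(x_0)=O(x_0^p)$, with $p>1-\alpha$, for every $g=x^{-r}$ with $\lambda<r\le\alpha$. We have
\[
\int_0^1x_0^{N-2}\,\varepsilon(x_0)\,dx_0=\frac{1}{N-1}\left[\frac{1}{1-r}-\frac{\hat\omega(N)}{N-r}\right],
\]
and the left-hand side is holomorphic in $H_{1-p}$. So $\hat\omega$ would continue to $H_{1-p}$ and vanish on an interval of values $N=r$, which is impossible.

The Bessel moments do better. Put $\kappa=\alpha-\lambda$ and
\begin{equation}\label{q}
q=\sqrt{(1-\lambda)^2-\kappa^2}=\sqrt{(1-\alpha)(1+\alpha-2\lambda)}\ >\ 1-\alpha ,
\end{equation}
and define
\begin{equation}\label{G}
G(z)=(1-\lambda)\,z^{q-1}\int_z^1dx\,x^{\lambda-1}J_0\big(\kappa\sqrt{\ln^2z-\ln^2x}\,\big)\,g(x).
\end{equation}
At $\kappa=0$ this reduces to $\omega*g$ with $\omega(y)=q\,y^{q-1}$, the weight studied in \cite{smt}. By Theorem~\ref{th1}, $G$ obeys a closed evolution equation.

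\begin{theorem}\label{th6}
(a) If $g$ is of Regge type, then for every $0<p<q$
\[
\Big|\,\Gamma_1-\int_{x_0}^1G(z)\,dz\,\Big|\le C\,x_0^{\,p}.
\]
The constant $C$ depends only on $p$, $\alpha$, $\lambda$ and the constants in (\ref{regge}).

(b) Take any procedure, linear or not, that estimates $\Gamma_1$ from $g$ on $(x_0,1]$. It errs by at least $x_0^{\,q}/(2-\lambda)^2$ for some real $g$ of Regge type with $|\hat g(M)|\le|M-\lambda+1|^{-2}$ throughout $\Lambda$.
\end{theorem}

\pf (a) By (\ref{bessel}), for large $\Real N$,
\[
\hat G(N)=\frac{1-\lambda}{S}\;\hat g(\lambda+S),\qquad S=\sqrt{(N-1+q)^2+\kappa^2}.
\]
The map $\varphi=\lambda+S$ takes $H_{1-q}$ conformally onto $\Lambda$, so this formula continues $\hat G$ to $H_{1-q}$. At $N=1$ we have $S=1-\lambda$, and hence $\hat G(1)=\Gamma_1$.

The image of $\{\Real N\ge1-p\}$ is a closed subset of $\Lambda$ on which $\Real M\ge\lambda+q-p$. It therefore lies at a positive distance from $\partial\Lambda$. By (\ref{regge}), $|\hat G(N)|\le C'(1+|N|)^{-2}$ for $\Real N\ge1-p$. Moving the inversion contour to $\Real N=1-p$ gives $|G(z)|\le C''z^{p-1}$. It follows that $\int_0^1G\,dz=\Gamma_1$ and $|\int_0^{x_0}G\,dz|\le C''x_0^p/p$.

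(b) The function $r(M)=\varphi^{-1}(M)-1+q=\sqrt{(M-\lambda)^2-\kappa^2}$ is holomorphic in $\Lambda$ and has positive real part there. Define
\[
\hat g_*(M)=\frac{x_0^{\,r(M)}}{(M-\lambda+1)^2}.
\]
This is the transform of a real integrable function, and it obeys the stated bound. Since $r(M)-M$ is bounded, (F1) gives $\xi(g_*)=x_0$. The functions $g_*$ and $-g_*$ thus coincide on $(x_0,1]$, while their first moments are $\pm x_0^q/(2-\lambda)^2$. The procedure returns the same value for both, so it errs by at least this amount for one of them. \qed

The exponent $q$ is therefore optimal. The lower bound also covers weights tuned to the data, as in \cite{kmtk}. It persists if leading-twist data on $(x_0,1]$ are available at all scales, since $g_*$ stays zero there under evolution.

The gain has a cost in sensitivity to the data. Since $|J_0|\le1$, we can write $\int_{x_0}^1G\,dz=\int_{x_0}^1w\,g\,dx$ with
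\[
|w(x)|\le\frac{1-\lambda}{q}\;x^{\lambda+q-1}.
\]
If $\lambda+q>0$, an error of at most $\epsilon$ in $g$ changes the result by at most $\epsilon(1-\lambda)/[q(\lambda+q)]$, for every $x_0$. For $\alpha=1/2$ and $\lambda=-1$, the exponent rises from $1/2$ to $q=\sqrt7/2\approx1.32$, and this error bound is about $4.7\,\epsilon$. Lowering $\lambda$ makes $q$ arbitrarily large, but the bound on $w$ becomes more singular.

Condition (\ref{regge}) is a hypothesis on $g_1^{NS}$, and we have not derived it from QCD. The theorem fixes the exponent of the error. Its numerical size for present data requires a separate analysis, which we have not made.

\subsection{Fragmentation functions}
The proofs of Theorems~\ref{th1}--\ref{th4} use only the explicit $\gamma_0$, together with the holomorphy and growth of the higher $\gamma_j$. The LO non-singlet kernel is the same for PDFs and FFs, so these theorems hold for non-singlet FFs with the time-like $\gamma_j$. Theorem~\ref{th5} also carries over, because the time-like off-diagonal kernels have the leading behaviour (\ref{nlo}) up to transposition and nonzero factors \cite{vogt}.

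The charge sum rule considered in \cite{smt} states that the first moment of $\sum_hQ_hD_q^h$ equals the quark charge. If this combination is of Regge type, it can replace $g$ in (\ref{G}). Theorem~\ref{th6} then gives an estimate of the charge from momentum fractions above $z_0$ alone, with the optimal power of $z_0$.

\section*{References}
\begin{thebibliography}{99}
\bibitem{dglap} Gribov V N and Lipatov L N 1972 {\it Sov. J. Nucl. Phys.} {\bf 15} 438; Dokshitzer Yu L 1977 {\it Sov. Phys. JETP} {\bf 46} 641; Altarelli G and Parisi G 1977 {\it Nucl. Phys.} B {\bf 126} 298
\bibitem{fm} Forte S and Magnea L 1999 {\it Phys. Lett.} B {\bf 448} 295
\bibitem{kk} Kotlorz D and Kotlorz A 2007 {\it Phys. Lett.} B {\bf 644} 284
\bibitem{km} Kotlorz D and Mikhailov S V 2014 {\it J. High Energy Phys.} JHEP06(2014)065
\bibitem{smt} Str\'ozik-Kotlorz D, Mikhailov S V and Teryaev O V 2015 Generalized DGLAP evolution {\it Preprint} arXiv:1511.05408
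\bibitem{kmtk} Kotlorz D, Mikhailov S V, Teryaev O V and Kotlorz A 2017 Cut moments approach in the analysis of DIS data {\it Preprint} arXiv:1704.04253
\bibitem{bj} Bjorken J D 1966 {\it Phys. Rev.} {\bf 148} 1467
\bibitem{rainaldi} Rainaldi T 2026 Scheme transformations as the gauge group of DGLAP: sum rules, classification and solution {\it Preprint} arXiv:2609.18627
\bibitem{deddens} Deddens J A 1971 {\it Michigan Math. J.} {\bf 18} 243
\bibitem{bs} Bourdon P S and Shapiro J H 2008 Intertwining relations and extended eigenvalues for analytic Toeplitz operators {\it Preprint} arXiv:0801.1972
\bibitem{kondrashuk} Kondrashuk I 2019 Algorithm to find an all-order in the running coupling solution to an equation of the DGLAP type {\it Preprint} arXiv:1906.07924
\bibitem{ccg} Cafarella A, Corian\`o C and Guzzi M 2006 Parton distributions, logarithmic expansions and kinetic evolution {\it Preprint} hep-ph/0602173
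\bibitem{cd} Cutkosky R E and Deo B B 1968 {\it Phys. Rev.} {\bf 174} 1859
\bibitem{costin} Costin O and Dunne G V 2020 Uniformization and constructive analytic continuation of Taylor series {\it Preprint} arXiv:2009.01962
\bibitem{books} Doetsch G 1974 {\it Introduction to the Theory and Application of the Laplace Transformation} (Berlin: Springer); H\"ormander L 1983 {\it The Analysis of Linear Partial Differential Operators I} (Berlin: Springer); Rosenblum M and Rovnyak J 1994 {\it Topics in Hardy Classes and Univalent Functions} (Basel: Birkh\"auser)
\bibitem{erdelyi} Erd\'elyi A (ed) 1954 {\it Tables of Integral Transforms} vol 1 (New York: McGraw-Hill)
\bibitem{blp} Biswas A, Lambert A and Petrovic S 2002 {\it Glasgow Math. J.} {\bf 44} 521
\bibitem{fp} Furmanski W and Petronzio R 1980 {\it Phys. Lett.} B {\bf 97} 437
\bibitem{vogt} Vogt A 2010 {\it Phys. Lett.} B {\bf 691} 77 ({\it Preprint} arXiv:1005.1606)
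\end{thebibliography}
\end{document}
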